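\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An entropy proof of Sobolev inequalities]{An entropy proof of the Sobolev inequalities in manifolds with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brendle's sharp Sobolev inequality under nonnegative Ricci curvature. It consists in bounding the variance of a Gibbs measure from above and from below, using two textbook comparison theorems and the Gaussian logarithmic Sobolev inequality in $\mathbb{R}^n$. No differential equation is solved and no map is differentiated. The same argument gives Brendle's Michael-Simon inequality under nonnegative sectional curvature.
\end{abstract}

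\maketitle

\section{Introduction}

Consider a complete, connected, noncompact Riemannian manifold $M$ of dimension $k$ whose Ricci curvature is nonnegative, and write $B^k$ for the Euclidean unit ball. By the Bishop-Gromov theorem, the quotient
\[\frac{|\{p \in M: d(o,p) \leq r\}|}{|B^k| \, r^k}\]
decreases, as $r \to \infty$, to a number $\theta \in [0,1]$ which is the same for all base points $o$. This number is the asymptotic volume ratio of $M$. In what follows, $n \geq 2$ and all boundaries are smooth.

The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Brendle \cite{Brendle}]
\label{sobolev}
Suppose that $M$ is complete, noncompact, and $n$-dimensional, with nonnegative Ricci curvature and asymptotic volume ratio $\theta$. For every compact domain $D \subset M$ and every positive smooth function $f$ on $D$,
\[\int_D |\nabla f| + \int_{\partial D} f \geq n \, |B^n|^{\frac{1}{n}} \, \theta^{\frac{1}{n}} \, \Big ( \int_D f^{\frac{n}{n-1}} \Big )^{\frac{n-1}{n}}.\]
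\end{theorem}

The extremal case is also known.

\begin{theorem}[Brendle \cite{Brendle}]
\label{rigidity}
If the two sides in Theorem \ref{sobolev} are equal and positive, then $M$ is isometric to $\mathbb{R}^n$, the domain $D$ is a round ball, and $f$ is constant.
\end{theorem}

For constant $f$, Theorem \ref{sobolev} is an isoperimetric inequality.

\begin{corollary}
\label{isoperimetric}
With $M$ and $D$ as above, $|\partial D| \geq n \, |B^n|^{\frac{1}{n}} \, \theta^{\frac{1}{n}} \, |D|^{\frac{n-1}{n}}$.
\end{corollary}

In dimension three, Corollary \ref{isoperimetric} is due to Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. Brendle's proof of Theorem \ref{sobolev} uses the Alexandrov-Bakelman-Pucci method. One solves a Neumann problem, obtains a $C^2$ solution from Schauder theory, estimates the Jacobian determinant of the associated map on a contact set, and applies the area formula. The Jacobian estimate can be shortened by factoring the differential of the map as in \cite{Cabre} and \cite{CEMS}; see \cite{Pan-Yi} and \cite{KLR}. The other steps are unaffected by this. Balogh and Krist\'aly \cite{Balogh-Kristaly} deduce Corollary \ref{isoperimetric} in a few lines from the curved Brunn-Minkowski inequality. The Riemannian proof of that inequality \cite{CEMS} needs optimal transport maps, their differentiability almost everywhere, and again a Jacobian estimate. Other approaches use localization \cite{Cavalletti-Manini} or the isoperimetric profile \cite{APPS}.

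The proof in Section \ref{proof.of.sobolev} needs no regularity theory, contact set, or transport map. We spread each point $x \in D$ over a large ball $K$, with a density of the form $e^{w(p)-d(x,p)^2/(2s)}$ up to normalization, and study the variance of this distribution as seen in $T_x M$. One integration by parts bounds the variance from above by the left-hand side of the Sobolev inequality. Two entropy inequalities bound it from below in terms of $|K|$. Curvature enters only through the Laplacian comparison theorem and Bishop's inequality, which are used once each. The only other inputs are Jensen's inequality, the Arzel\`a-Ascoli theorem, and the Gaussian logarithmic Sobolev inequality in $\mathbb{R}^n$, whose short proof we recall.

The individual tools are not new. The plan of coupling $D$ with a large ball and integrating by parts comes from the transport proofs, such as \cite{Balogh-Kristaly} and \cite{Brendle-Eichmair}. The coupling we use is the solution of Schr\"odinger's system, also known as entropic optimal transport \cite{Fortet}, \cite{Sinkhorn}. It was used in \cite{FGP} and \cite{Chewi-Pooladian} to prove Caffarelli's contraction theorem, and \cite{Chewi-Pooladian} exploits the fact that the Hessian of its potential is a covariance. Averaging the logarithmic Sobolev inequality over conditional distributions is how Efroimovich's inequality is derived in \cite{ALPC}. To our knowledge, these tools have not previously been combined to prove Theorem \ref{sobolev}.

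For completeness, Section \ref{proof.of.rigidity} derives Theorem \ref{rigidity} from Theorem \ref{sobolev} and a classical theorem of Ros \cite{Ros}. We claim no novelty for that step.

The method applies to submanifolds with little change.

\begin{theorem}[Brendle \cite{Brendle}]
\label{michael.simon}
Suppose that $M$ is complete, noncompact, and $(n+m)$-dimensional, with nonnegative sectional curvature and asymptotic volume ratio $\theta$, and that $m \geq 2$. For every compact $n$-dimensional submanifold $\Sigma \subset M$, with or without boundary, and every positive smooth function $f$ on $\Sigma$,
\[\int_\Sigma \sqrt{|\nabla^\Sigma f|^2 + f^2 |H|^2} + \int_{\partial \Sigma} f \geq n \, \Big ( \frac{(n+m) \, |B^{n+m}| \, \theta}{m \, |B^m|} \Big )^{\frac{1}{n}} \Big ( \int_\Sigma f^{\frac{n}{n-1}} \Big )^{\frac{n-1}{n}}.\]
Here $H$ is the trace of the second fundamental form of $\Sigma$.
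\end{theorem}

When $m=2$, the constant equals $n \, |B^n|^{\frac{1}{n}} \, \theta^{\frac{1}{n}}$. For transport proofs of inequalities of this type, see \cite{Brendle-Eichmair} and \cite{Wang}; for weaker curvature assumptions, see \cite{Wang} and \cite{KLR}. We prove Theorem \ref{michael.simon} in Section \ref{proof.of.michael.simon}, borrowing from \cite{Brendle} the idea of replacing the ball $K$ by a thin annulus. We do not reprove the characterization of equality for $m=2$ given in \cite{Brendle}.

\section{Proof of Theorem \ref{sobolev}}

\label{proof.of.sobolev}

The inequality is homogeneous in $f$, so we may suppose that $\rho := f^{\frac{n}{n-1}}$ has integral $1$. Denote its left-hand side by $E$. Fix a compact set $K \subset M$ of positive volume and a number $R$ such that $d \leq R$ on $D \times K$.

Put $c(x,p) = \frac{1}{2} \, d(x,p)^2$. The cut locus of each point is a closed null set. If $p$ is not in the cut locus of $x$, we put $\xi(x,p) = -\nabla_x c(x,p)$, so that $\exp_x \xi = p$ and $|\xi| = d(x,p)$. We use three classical facts.

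\emph{Laplacian comparison} (\cite{Schoen-Yau}, Chapter I). For every $p$, we have $\Delta c(\cdot,p) \leq n$ in the weak sense. That is, if $\varphi \geq 0$ is Lipschitz and has compact support, then
\begin{equation}
\label{laplace}
\int_M \langle \nabla \varphi,\xi(\cdot,p) \rangle \leq n \int_M \varphi.
\end{equation}

\emph{Bishop's inequality} (\cite{Petersen}, Chapter 7). Inside the cut locus, $\exp_x$ does not increase volume. That is, for every measurable $G \geq 0$ on $T_x M$,
\begin{equation}
\label{bishop}
\int_M G(\xi(x,p)) \, dp \leq \int_{T_x M} G.
\end{equation}

\emph{The Gaussian logarithmic Sobolev inequality} (\cite{Gross}; in this form, \cite{Lieb-Loss}, Theorem 8.14). If $t>0$ and $h \not\equiv 0$ is a compactly supported Lipschitz function on $\mathbb{R}^n$, then
\begin{equation}
\label{lsi}
\int h^2 \log \frac{h^2}{\int h^2} \leq 2t \int |\nabla h|^2 - \Big ( n + \frac{n}{2} \log(2\pi t) \Big ) \int h^2.
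\end{equation}

We also note a consequence of $\log t \leq t-1$. If $a$ is a probability density and $b>0$ has integral at most $1$, then
\begin{equation}
\label{gibbs}
\int a \log b \leq \int a \log a.
\end{equation}

Let $s>0$. Each continuous function $w$ on $K$ determines a family of probability densities $q(x,\cdot)$ on $K$, indexed by $x \in D$:
\[q(x,p) = \frac{e^{w(p)-c(x,p)/s}}{Z_w(x)}, \qquad Z_w(x) = \int_K e^{w(p)-c(x,p)/s} \, dp.\]

\begin{lemma}
\label{coupling}
There is a choice of $w$ for which $|K| \, \rho \, q(\cdot,p)$ is a probability density on $D$ for almost every $p \in K$.
\end{lemma}

\textbf{Proof.}
The functional
\[J(w) = \int_D \rho \log Z_w - \frac{1}{|K|} \int_K w\]
is continuous under uniform convergence and does not change when a constant is added to $w$. By the Arzel\`a-Ascoli theorem, it has a minimizer $w$ among the $\frac{R}{s}$-Lipschitz functions on $K$. The function $\mu(p) = |K| \int_D \rho \, q(\cdot,p)$ has mean value $1$ on $K$. Since each $c(x,\cdot)$ is $R$-Lipschitz on $K$, the function
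\[w - \log \mu = -\log \Big ( |K| \int_D \frac{\rho(x)}{Z_w(x)} \, e^{-c(x,\cdot)/s} \, dx \Big )\]
is again $\frac{R}{s}$-Lipschitz. Hence
\[0 \leq J(w-\log \mu) - J(w) = \int_D \rho \, \log \Big ( \int_K \frac{q}{\mu} \, dp \Big ) + \frac{1}{|K|} \int_K \log \mu.\]
By Jensen's inequality, the first term on the right is at most $\log \int_D \int_K \rho \, q/\mu = 0$. The second term is negative unless $\mu = 1$ almost everywhere. So $\mu = 1$ almost everywhere. \\

Fix such a $w$ for each $s$. Define the mean and the rescaled variance of $\xi$ by
\[\bar{\xi}(x) = \int_K \xi \, q \, dp, \qquad v_s(x) = \frac{1}{s} \int_K |\xi-\bar{\xi}|^2 \, q \, dp.\]
The function $q$ is positive and Lipschitz in $x$. Differentiating $Z_w$ under the integral sign gives $\nabla \log Z_w = \bar{\xi}/s$. Therefore, for almost every $(x,p)$,
\begin{equation}
\label{gradient}
\nabla_x q = \frac{1}{s} \, (\xi-\bar{\xi}) \, q.
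\end{equation}
We now estimate $\int_D f \, v_s$ from both sides.

\begin{lemma}
\label{upper.bound}
For every $s>0$, we have $\int_D f \, v_s \leq n \int_D f + R E$.
\end{lemma}

\textbf{Proof.}
Let $\varphi \geq 0$ be a Lipschitz function on $D$ vanishing near $\partial D$. Apply (\ref{laplace}) to $\varphi \, q(\cdot,p)$ and integrate over $p \in K$. By (\ref{gradient}), $\int_K \langle \nabla_x q,\xi \rangle \, dp = v_s$. Thus
\[\int_D \langle \nabla \varphi,\bar{\xi} \rangle + \int_D \varphi \, v_s \leq n \int_D \varphi.\]
Recall that $|\bar{\xi}| \leq R$, and take $\varphi = \tau_j f$ with $\tau_j = \min \{1,(j \, d(\cdot,\partial D)-1)_+\}$. As $j \to \infty$, we have $\int_D f \, |\nabla \tau_j| \to \int_{\partial D} f$, and the lemma follows. \\

\begin{lemma}
\label{entropy}
For every $x \in D$ and every $\lambda>0$,
\[-\int_K q \log q \, dp \leq \frac{n}{2} \log(2\pi s\lambda) + \frac{v_s(x)}{2\lambda}.\]
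\end{lemma}

\textbf{Proof.}
By (\ref{bishop}), the function $b = (2\pi s\lambda)^{-\frac{n}{2}} \, e^{-|\xi-\bar{\xi}|^2/(2s\lambda)}$ has integral at most $1$ over $K$. Apply (\ref{gibbs}) with $a = q(x,\cdot)$. \\

\begin{proposition}
\label{lower.bound}
We have $\liminf_{s \to 0} \int_D f \, v_s \geq n \, |K|^{\frac{1}{n}}$.
\end{proposition}

\textbf{Proof.}
Fix $\kappa>1$. Near any interior point of $D$ there are coordinates in which the volume is Lebesgue measure and the metric is Euclidean at that point. To obtain them, replace $x_1$ by $\int_0^{x_1} \sqrt{\det g} \, dx_1$ in normal coordinates. Choose a neighborhood $U$ of the point so small that $\sup_U \rho \leq \kappa^n \inf_U \rho$, and that the Euclidean norm of every covector over $U$ is at most $\kappa$ times its Riemannian norm.

Let $\chi \in C_c^\infty(U)$ be nonzero, let $\lambda>0$, and put $h_p = \chi \sqrt{q(\cdot,p)}$. For almost every $p$, Lemma \ref{coupling} allows us to use (\ref{gibbs}) with $a = h_p^2/\int_D h_p^2$ and $b = |K| \, \rho \, q(\cdot,p)$. Following this by (\ref{lsi}) with $t = s/(\kappa^2 \lambda)$, we get
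\[\int_D h_p^2 \, \log (|K| \, \rho \, q) \leq \frac{2s}{\lambda} \int_D |\nabla h_p|^2 - \Big ( n + \frac{n}{2} \log \frac{2\pi s}{\kappa^2 \lambda} \Big ) \int_D h_p^2.\]
By (\ref{gradient}), $\nabla h_p = \sqrt{q} \, \big ( \nabla \chi + \frac{\chi}{2s} \, (\xi-\bar{\xi}) \big )$. Since $\xi-\bar{\xi}$ has mean zero,
\[\int_K h_p^2 \, dp = \chi^2, \qquad \int_K |\nabla h_p|^2 \, dp = |\nabla \chi|^2 + \frac{\chi^2 \, v_s}{4s}.\]
Integrate the inequality over $p \in K$, and add Lemma \ref{entropy} integrated against $\chi^2$. The terms $q \log q$ cancel, as do the terms $\log(2\pi s)$. What remains is
\begin{equation}
\label{key}
\int_D \chi^2 \log(|K| \, \rho) \leq \frac{1}{\lambda} \int_D (\chi^2 \, v_s + 2s \, |\nabla \chi|^2) + \big ( n \log(\kappa\lambda) - n \big ) \int_D \chi^2.
\end{equation}
Choose $\lambda$ so that $(\kappa\lambda)^n = |K| \inf_U \rho$. Then $\lambda \geq \kappa^{-2} \, (|K| \, \rho)^{\frac{1}{n}}$ on $U$, and (\ref{key}) yields
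\[n \, \kappa^{-2} \int_D \chi^2 \, (|K| \, \rho)^{\frac{1}{n}} \leq n\lambda \int_D \chi^2 \leq \int_D (\chi^2 \, v_s + 2s \, |\nabla \chi|^2).\]

Given a compact subset $D'$ of the interior of $D$, take finitely many smooth functions $\zeta_i$, each supported in such a set $U$, with $\sum_i \zeta_i^2 \leq 1$ on $D$ and $\sum_i \zeta_i^2 = 1$ on $D'$. They do not depend on $s$. Sum the last inequality over $\chi = \zeta_i \sqrt{f}$. Since $f \rho^{\frac{1}{n}} = \rho$ and $v_s \geq 0$, this gives
\[n \, \kappa^{-2} \, |K|^{\frac{1}{n}} \int_{D'} \rho \leq \liminf_{s \to 0} \int_D f \, v_s.\]
Now let $D'$ exhaust the interior of $D$, and let $\kappa \to 1$. \\

Lemma \ref{upper.bound} and Proposition \ref{lower.bound} together show that
\[n \, |K|^{\frac{1}{n}} \leq n \int_D f + R E.\]
Take for $K$ the closed ball of radius $r$ about a point of $D$, and $R = r + \text{\rm diam}(D)$. After division by $r$, the limit $r \to \infty$ reads $n \, |B^n|^{\frac{1}{n}} \, \theta^{\frac{1}{n}} \leq E$. In view of our normalization, this is Theorem \ref{sobolev}. \\

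\textbf{Remark.}
No isoperimetric inequality is concealed in (\ref{lsi}). We recall its proof by Bakry and \'Emery \cite{Bakry-Emery}. Let $\gamma$ be the standard Gaussian measure, $P_\tau$ the Ornstein-Uhlenbeck semigroup, and $u$ a probability density with respect to $\gamma$. The identity $\nabla P_\tau u = e^{-\tau} P_\tau \nabla u$ and the Cauchy-Schwarz inequality give
\[\int u \log u \, d\gamma = \int_0^\infty \int \frac{|\nabla P_\tau u|^2}{P_\tau u} \, d\gamma \, d\tau \leq \int_0^\infty e^{-2\tau} \, d\tau \int \frac{|\nabla u|^2}{u} \, d\gamma.\]
Writing $u \, d\gamma = h^2 \, dx$ and integrating by parts, one obtains (\ref{lsi}) for $t=1$. The general case follows by scaling.

\section{Proof of Theorem \ref{rigidity}}

\label{proof.of.rigidity}

We use the following result of Ros (\cite{Ros}, Theorem 1). Let $D$ be a compact connected $n$-manifold with nonnegative Ricci curvature, and suppose that the sum $H$ of the principal curvatures of $\partial D$ is positive. Then $\int_{\partial D} \frac{n-1}{H} \geq n \, |D|$, and equality holds only if $D$ is isometric to a Euclidean ball.

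Assume that equality holds in Theorem \ref{sobolev}, with $\theta>0$. Choose a constant $a$ with $0 < a < \min f$. The left-hand side for $f$ is the sum of the left-hand sides for $f-a$ and for $a$. Applying Theorem \ref{sobolev} to these two functions, we find that $\|f-a\| + \|a\| \leq \|f\|$ in $L^{\frac{n}{n-1}}(D)$. This space is strictly convex, so $f$ is constant.

Thus $D$ gives equality in Corollary \ref{isoperimetric}. It is connected, because $t \mapsto t^{\frac{n-1}{n}}$ is strictly subadditive. As $D$ minimizes $|\partial D| \, |D|^{-\frac{n-1}{n}}$, the first variation formula gives $H = \frac{n-1}{n} \, \frac{|\partial D|}{|D|}$ on $\partial D$. This is the equality case of Ros's theorem, so $D$ is isometric to a Euclidean ball. Its isoperimetric ratio then forces $\theta=1$. By the equality case of the Bishop-Gromov theorem, $M$ is isometric to $\mathbb{R}^n$, and $D$ is a round ball in it.

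\section{Proof of Theorem \ref{michael.simon}}

\label{proof.of.michael.simon}

We may suppose that $\theta>0$ and that $\rho = f^{\frac{n}{n-1}}$ has integral $1$ over $\Sigma$. Let $E$ now denote the left-hand side in Theorem \ref{michael.simon}. Fix a compact set $K \subset M$ of positive volume and numbers $0 < R_0 < R$ with $R_0 \leq d \leq R$ on $\Sigma \times K$.

Define $c$, $\xi$, $q$, and $\bar{\xi}$ as in Section \ref{proof.of.sobolev}, using the distance of $M$ and with $\Sigma$ in place of $D$. The proof of Lemma \ref{coupling} is unchanged. With $\top$ denoting projection to $T_x \Sigma$, we have
\[\nabla_x^\Sigma q = \frac{1}{s} \, (\xi-\bar{\xi})^\top q, \qquad \text{and we put} \qquad v_s = \frac{1}{s} \int_K |(\xi-\bar{\xi})^\top|^2 \, q \, dp.\]
Only Lemmas \ref{upper.bound} and \ref{entropy} have to be adapted.

\begin{lemma}
\label{upper.bound.b}
For every $s>0$, we have $\int_\Sigma f \, v_s \leq n \int_\Sigma f + R E$.
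\end{lemma}

\textbf{Proof.}
By Fubini's theorem, for almost every $p$ the cut locus of $p$ meets $\Sigma$ in a closed set $N$ which is null in $\Sigma$. Fix such a $p$. Away from $N$, the Hessian comparison theorem (\cite{Petersen}, Chapter 6) says that the ambient Hessian of $c(\cdot,p)$ is bounded above by the metric. Hence
\[\Delta_\Sigma c(\cdot,p) \leq n - \langle H,\xi(\cdot,p) \rangle\]
on $\Sigma \setminus N$. The squared distance is locally semiconcave on $M$ (see \cite{CEMS}, Section 3), and so is its restriction to $\Sigma$. The distribution $\Delta_\Sigma c(\cdot,p)$ is therefore a measure, locally bounded above by a multiple of the volume of $\Sigma$. In particular, it is nonpositive on $N$, and the displayed inequality holds weakly on the whole interior of $\Sigma$. In other words,
\[\int_\Sigma \langle \nabla^\Sigma \varphi + \varphi H,\xi(\cdot,p) \rangle \leq n \int_\Sigma \varphi\]
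for every Lipschitz function $\varphi \geq 0$ vanishing near $\partial \Sigma$. Replacing $\varphi$ by $\varphi \, q(\cdot,p)$ and integrating over $p \in K$ gives
\[\int_\Sigma \langle \nabla^\Sigma \varphi + \varphi H,\bar{\xi} \rangle + \int_\Sigma \varphi \, v_s \leq n \int_\Sigma \varphi.\]
Take $\varphi = \tau_j f$ as in Lemma \ref{upper.bound}, using the intrinsic distance to $\partial \Sigma$ (and $\tau_j = 1$ on components without boundary). Since $|\bar{\xi}| \leq R$ and
\[|\nabla^\Sigma \varphi + \varphi H| \leq \sqrt{|\nabla^\Sigma f|^2 + f^2 |H|^2} + f \, |\nabla^\Sigma \tau_j|,\]
the lemma follows as $j \to \infty$. \\

\begin{lemma}
\label{entropy.b}
Let $V = \frac{m}{2} \, |B^m| \, R^{m-2} \, (R^2-R_0^2)$. For every $x \in \Sigma$ and every $\lambda>0$,
\[-\int_K q \log q \, dp \leq \log V + \frac{n}{2} \log(2\pi s\lambda) + \frac{v_s(x)}{2\lambda}.\]
\end{lemma}

\textbf{Proof.}
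For $z \in T_x \Sigma$, the set of normal vectors $y$ with $R_0 \leq |z+y| \leq R$ has volume
\[|B^m| \, \Big [ (R^2-|z|^2)_+^{\frac{m}{2}} - (R_0^2-|z|^2)_+^{\frac{m}{2}} \Big ].\]
This is at most $V$, because for $m \geq 2$ the slope of $t \mapsto t_+^{\frac{m}{2}}$ on $(-\infty,R^2]$ is at most $\frac{m}{2} \, R^{m-2}$. By (\ref{bishop}) and Fubini's theorem, the function
\[b = V^{-1} \, (2\pi s\lambda)^{-\frac{n}{2}} \, e^{-|(\xi-\bar{\xi})^\top|^2/(2s\lambda)}\]
has integral at most $1$ over $K$. Apply (\ref{gibbs}) with $a = q(x,\cdot)$. \\

We now run the proof of Proposition \ref{lower.bound} in charts of $\Sigma$, with Lemma \ref{entropy.b} in place of Lemma \ref{entropy}. The extra term $\log V$ replaces $|K|$ by $|K|/V$ in (\ref{key}), and hence in the conclusion. Combined with Lemma \ref{upper.bound.b}, this gives
\[n \, \Big ( \frac{|K|}{V} \Big )^{\frac{1}{n}} \leq n \int_\Sigma f + R E.\]
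Fix $\sigma \in (0,1)$ and a point $o \in \Sigma$, and let $\delta$ be the diameter of $\Sigma$ in $M$. For large $r$, take
\[K = \{p \in M: \sigma r \leq d(o,p) \leq r\}, \qquad R_0 = \sigma r - \delta, \qquad R = r+\delta.\]
Then $r^{-n-m} \, |K| \to \theta \, |B^{n+m}| \, (1-\sigma^{n+m})$ and $r^{-m} \, V \to \frac{m}{2} \, |B^m| \, (1-\sigma^2)$ as $r \to \infty$. Dividing by $r$ and passing to the limit, we obtain
\[E \geq n \, \Big ( \frac{|B^{n+m}| \, \theta}{m \, |B^m|} \cdot \frac{2 \, (1-\sigma^{n+m})}{1-\sigma^2} \Big )^{\frac{1}{n}}.\]
The last fraction tends to $n+m$ as $\sigma \to 1$, which proves Theorem \ref{michael.simon}.

\end{document}
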